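\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumerate}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\B{\mathbb{B}}
\def\T{\mathbb{T}}
\def\ve{\varepsilon}
\def\pa{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\HS}{\mathbb{R}^{n+1}_+}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\fB}{\mathsf{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\mathbf{e}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{convention}{Convention}
\newtheorem*{thmA}{Theorem A}
\newcommand{\step}[1]{\medskip\noindent\underline{\emph{#1.}}}
\allowdisplaybreaks

\begin{document}
\title{\bf Sharp Liouville theorems for\\ the $Q$-flat and constant $T$-curvature equation\\ on the half-space and ball}
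\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\small{\bf Abstract}: Chen and Zhang classified the nonnegative solutions of the $Q$-flat and constant $T$-curvature equations on $\HS$ whose boundary values decay at a prescribed rate. We replace the decay by a necessary and sufficient condition: the boundary nonlinearity of highest order has arbitrarily small integral over suitable unit balls. Without this condition there are periodic solutions and, for $n\geq5$, infinite-dimensional families of solutions. The same construction disproves a conjecture of Sun and Xiong. For critical exponents we extend the classification to $\Delta^m$ for every $m$, and determine exactly when no hypothesis is needed.}

\medskip
{\small{\bf 2020 MSC:} 35J40, 35B53, 53C18 (31B30, 35R11)}

\medskip
{\small{\bf Keywords:} $Q$-curvature, $T$-curvature, conformal boundary operator, Liouville theorem.}

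\section{Introduction}

Liouville-type theorems for conformally invariant equations have often been proved first under a decay hypothesis and later without it. For the Yamabe equation in Euclidean space, the first stage is due to Obata \cite{Obata} and Gidas-Ni-Nirenberg \cite{GNN}, and the second to Caffarelli-Gidas-Spruck \cite{CGS}. On $\HS=\{X=(x,t);\ x\in\R^n,\ t>0\}$, Escobar \cite{Escobar} found the positive solutions of
\[
\Delta u=0\quad\text{in }\HS,\qquad -\pa_tu=(n-1)u^{\frac{n+1}{n-1}}\quad\text{on }\pa\HS
\]
with $u=O(|X|^{1-n})$. Li-Zhu \cite{LZ} and Ou \cite{Ou} showed that there are no others.

Sun-Xiong \cite{SX} studied nonnegative solutions of the boundary value problem (BVP)
\begin{equation}\label{SX}
\begin{cases}
\Delta^mu=0&\text{in }\HS,\\
\pa_t\Delta^ku=0,\quad 0\leq k\leq m-2,\qquad&\text{on }\pa\HS,\\
(-1)^m\pa_t\Delta^{m-1}u=u^p&\text{on }\pa\HS,
\end{cases}
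\end{equation}
where $n\geq2m$ and $1<p\leq\frac{n+2m-1}{n-2m+1}$. They proved that $u$ is a polynomial, or a bubble plus a polynomial, assuming $u=o(|X|^{2m-1})$ when $m$ is even. They also conjectured a complete list of solutions in the absence of that assumption \cite[Remark 1.3]{SX}. For each member of their list, $u(\cdot,0)$ is a constant or a bubble.

The conformal boundary operators of the Paneitz operator were developed by Chang-Qing \cite{CQ}, Branson-Gover \cite{BG}, Case \cite{Case1} and others. On $\HS$ they read
\[
\sB^3_1u=-\pa_tu,\qquad \sB^3_2u=\pa_t^2u-\oD u,\qquad \sB^3_3u=\pa_t\Delta u+2\oD\pa_tu .
\]
On the unit ball their values at the constant function $1$ are
\[
\T^3_1=\frac{n-3}2,\qquad \T^3_2=\frac{(n-1)(n-3)}2,\qquad \T^3_3=\frac{(n^2-1)(n-3)}4 .
\]

\begin{convention}
We write $\oD$ for the Laplacian in $x$, $D_R(x)$ for a ball in $\R^n$, $D_R=D_R(0)$, $B_R^+=\{X\in\HS;\ |X|<R\}$ and $\e=(0,1)\in\HS$. Smooth means smooth up to the boundary. For $\Delta^m$ with $n\geq 2m$ we set
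\[
\sigma=\frac{n+1-2m}2,\qquad p_k^\ast=\frac{\sigma+k}{\sigma},\qquad U_{x_0,\ve}(X)=\Big(\frac{2\ve}{(\ve+t)^2+|x-x_0|^2}\Big)^{\sigma},
\]
where $x_0\in\R^n$ and $\ve>0$. Finally $K_a(X)=\beta_at^a|X|^{-n-a}$, with $\beta_a$ chosen so that $\int K_a(x,t)\,\ud x=1$, and $\ast$ is convolution in $x$.
\end{convention}

Let $m=2$, $n\geq4$, $1\leq i<j\leq3$ and $p_i,p_j>0$. Chen-Zhang \cite{CZ} considered
\begin{equation}\label{main}
\begin{cases}
\Delta^2u=0&\text{in }\HS,\\
\sB^3_iu=\T^3_iu^{p_i}\qquad&\text{on }\pa\HS,\\
\sB^3_ju=\T^3_ju^{p_j}&\text{on }\pa\HS.
\end{cases}
\end{equation}
For $p_i=p_i^\ast$ and $p_j=p_j^\ast$, this says that $u^{4/(n-3)}|\ud X|^2$ is $Q$-flat and shares two $T$-curvatures with the unit ball. Put
\[
k_0=6-i-j,\qquad (a,q)=\begin{cases}(3,p_3)&\text{if }j=3,\\ (1,p_2/p_1)&\text{if }j=2,\end{cases}\qquad q^\ast=\frac{n+a}{n-a}.
\]
For $q\leq q^\ast$, Chen-Zhang classified the nonnegative solutions with $u(x,0)=O(|x|^{-c})$, where $c>\max\{i/p_i,3/p_3\}$ if $j=3$ and $c>2/p_2$ if $j=2$. When $j=3$ and $q=q^\ast$ they also required $p_i>i/(n-3)$. We know of no result on \eqref{main} under weaker assumptions. The analogous problem with positive $Q$-curvature and finite volume was recently treated by Sun-Wang-Zhang \cite{SWZ}.

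We show that the exact condition for rigidity is
\begin{equation}\label{H}
\inf_{x\in\R^n}\int_{D_1(x)}u(y,0)^{p_j}\,\ud y=0. \tag{H}
\end{equation}
It concerns only a sequence of unit balls in the boundary, which may be arbitrarily sparse. No bound on $u$ is assumed elsewhere.

To describe the solutions, let $f=U_{x_0,\ve}(\cdot,0)$ if $j=3$, and $f=U_{x_0,\ve}(\cdot,0)^{p_1^\ast/p_1}$ if $j=2$. Define $M_{x_0,\ve}=K_3\ast f-th_f$, where
\begin{equation}\label{hf}
h_f(X)=\begin{cases}
\T^3_1\,K_1\ast f^{p_1}(X)&\text{if }i=1,\\[1mm]
\displaystyle\frac{\T^3_2}{(n-1)|\S^n|}\int_{\R^n}\big(|X-(y,0)|^{1-n}-|x_0-y|^{1-n}\big)f(y)^{p_2}\,\ud y&\text{if }i=2.
\end{cases}
\end{equation}

\begin{thm}\label{thm1}
Let $n\geq4$, $p_i,p_j>0$ and $q\leq q^\ast$. The nonnegative smooth solutions of \eqref{main} that satisfy \eqref{H} are exactly the following:
\begin{enumerate}[(1)]
\item $u=ct^{k_0}$ with $c\geq0$;
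\item when $q=q^\ast$ and $p_i\geq1-1/k_0$, the functions $u=M_{x_0,\ve}+ct^{k_0}$, where $c$ is at least the finite number $\sup_{\HS}(-t^{-k_0}M_{x_0,\ve})$.
\end{enumerate}
For $p_i=p_i^\ast$ and $p_j=p_j^\ast$, the second family is $U_{x_0,\ve}+ct^{k_0}$ with $c\geq0$.
\end{thm}

\begin{rem}\label{rem1}
Each of the following implies \eqref{H}:
\begin{enumerate}[(a)]
\item $u(x,0)\to0$ as $|x|\to\infty$, at any rate;
\item $u(\cdot,0)\in L^s(\R^n)$ for some $s\in[p_j,\infty)$, which for critical exponents covers finite boundary volume;
\item $\liminf_{R\to\infty}R^{-j}\fint_{B_R^+}u=0$, which covers bounded solutions.
\end{enumerate}
The threshold $p_i\geq1-1/k_0$ does not appear in \cite{CZ}. Below it, the candidates listed there change sign.
\end{rem}

In view of the theorem of Li-Zhu and Ou, one might hope for a classification with no hypothesis at all, perhaps after adding solutions with constant boundary values. This is false.

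\begin{thm}\label{thm2}
\begin{enumerate}[(1)]
\item For all $n\geq4$, $i<j$ and $p_i,p_j>0$, problem \eqref{main} has positive smooth solutions whose boundary values are nonconstant and periodic in each variable. If $n\geq5$, it has a family of positive smooth solutions indexed by a ball in an infinite-dimensional normed space, whose boundary values are distinct and lie between two positive constants.
\item For every even $m$, $n\geq2m$ and $p>1$, problem \eqref{SX} has positive smooth solutions with nonconstant periodic boundary values. Hence the conjecture of Sun-Xiong fails in every case.
\end{enumerate}
\end{thm}

The method works in every order. In Section \ref{Sect3} we attach boundary data $\fB_0u=u(\cdot,0),\fB_1u,\dots,\fB_{2m-1}u$ to a solution of $\Delta^mu=0$. They are the scattering coefficients through which Case \cite{Case2} studies the conformal boundary operators of $\Delta^m$. For $m=2$ we have $(\fB_1,\fB_2,\fB_3)=(-\sB^3_1,\frac12\sB^3_2,\frac16\sB^3_3)$. The bubble satisfies $\fB_kU_{x_0,\ve}=\tau_kU_{x_0,\ve}^{p_k^\ast}$ with constants $\tau_k\neq0$.

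Let $I\subset\{1,\dots,2m-1\}$ have $m$ elements and meet each pair $\{l,2m-1-l\}$, $1\leq l\leq m-1$. Then $I\cup\{0\}$ contains exactly one pair $\{2m-1-j,j\}$ with $j\geq m$. For $m=2$ these sets $I$ are the three pairs $\{i,j\}$ above. Consider
\begin{equation}\label{mainm}
\Delta^mu=0\quad\text{in }\HS,\qquad \fB_ku=\tau_ku^{p_k^\ast}\quad\text{on }\pa\HS\quad\text{for }k\in I.
\end{equation}

\begin{thm}\label{thm3}
Let $m\geq1$ and $n\geq2m$. A nonnegative smooth solution of \eqref{mainm} satisfies \eqref{H} with $p_j=p_j^\ast$ if and only if
\[
u=P\qquad\text{or}\qquad u=U_{x_0,\ve}+P,
\]
where $P$ is a polynomial of degree at most $2m-1$ with $\fB_kP=0$ for $k\in I\cup\{0\}$. Moreover, \eqref{H} holds for all nonnegative smooth solutions if and only if $m$ is odd and $2m-1\in I$.
\end{thm}

On the ball, Chen-Zhang allowed a boundary singularity $U=O(|\xi+\e|^{-\alpha})$ with $\alpha<\frac{n(n-3)}{n+3}$, or $\alpha<\frac{(n-1)(n-3)}{n+1}$ if $j=2$. Theorems \ref{thm1} and \ref{thm2} give the optimal rate.

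\begin{cor}\label{cor}
Let $n\geq4$ and let $U\geq0$ be smooth on $\overline{\B^{n+1}}\setminus\{-\e\}$ and biharmonic, with $\sB^3_kU=\T^3_kU^{p_k^\ast}$ on $\S^n\setminus\{-\e\}$ for $k=i,j$. If $U(\xi)=o(|\xi+\e|^{3-n})$ as $\xi\to-\e$ within $\S^n$, then
\[
U(\xi)=\vartheta\Big(\frac{1-|\xi_0|^2}{|\xi|^2|\xi_0|^2-2\xi_0\cdot\xi+1}\Big)^{\frac{n-3}2}+c\,|\xi+\e|^{3-n}\Big(\frac{1-|\xi|^2}{|\xi+\e|^2}\Big)^{k_0}
\]
with $\vartheta\in\{0,1\}$, $\xi_0\in\B^{n+1}$ and $c\geq0$. This is false with $O$ in place of $o$.
\end{cor}

As in \cite{SX,CZ}, we reduce the problem to the integral equation solved by Y.~Y.~Li \cite{Li} and Chen-Li-Ou \cite{CLO}. The difficulty is to reach that equation without decay. After the preliminaries in Section \ref{Sect2}, we split a polyharmonic function into solutions of second-order equations in Section \ref{Sect3}. This is a half-space form of the cellular decomposition of Borichev-Hedenmalm \cite{BH} and Liu-Per\"al\"a-Si \cite{LPS}. For nonnegative functions it gives a nonlocal boundary equation, valid modulo polynomials. The main step, in Section \ref{Sect4}, removes these polynomials by propagating the smallness in \eqref{H} from the unit scale to all larger scales. Theorems \ref{thm1}--\ref{thm3} are proved in Section \ref{Sect5} and Corollary \ref{cor} in Section \ref{Sect6}. Section \ref{Sect7} lists the questions left open.

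\section{Preliminaries}\label{Sect2}

From now on $a$ is a positive odd integer. Write
\[
\Lambda=(-\oD)^{1/2},\quad L_a=\Delta-\frac{a-1}t\pa_t,\quad [w]_k=\frac1{k!}\pa_t^kw(\cdot,0),\quad \varphi_R=R^{-n}\varphi(\cdot/R).
\]
Let $\cL_a$ be the space with norm $\|g\|_{\cL_a}=\int|g|(1+|x|)^{-n-a}\ud x$. Set $d_a=2^{-a}\Gamma(-\frac a2)/\Gamma(\frac a2)$. Thus $d_1=-1$, $d_3=\frac13$, and $d_{2m-1}$ has the sign of $(-1)^m$. For $\varphi\in C_c^\infty(\R^n)$, the kernel of $\Lambda^a$ gives
\begin{equation}\label{tail}
d_a\Lambda^a\varphi(x)=\beta_a\int\frac{\varphi(y)}{|x-y|^{n+a}}\,\ud y\quad\text{for }x\notin\operatorname{supp}\varphi,\qquad |\Lambda^a(\varphi_R)|\leq\frac{C_\varphi}{(R+|x|)^{n+a}} .
\end{equation}
So for $g\in\cL_a$ the tempered distribution $\Lambda^ag$ is defined by duality, and
\begin{equation}\label{mean}
\langle\Lambda^ag,\varphi_R\rangle\to0\qquad\text{as }R\to\infty .
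\end{equation}
Note that a polynomial $P$ with $\int P\varphi_R\to0$ for all $\varphi\in C_c^\infty(D_1)$ is zero.

For $a<n$, let $E_a=c_{n,a}|x|^{a-n}>0$ be the fundamental solution of $\Lambda^a$. Fix a radially nonincreasing $\chi\in C_c^\infty(D_{1/4})$ equal to $1$ near $0$, and put $\rho=\delta_0-\Lambda^a(\chi E_a)$. Since $(1-\chi)E_a$ is a smooth symbol, $\hat\rho$ decays rapidly, so $\rho$ is smooth. By \eqref{tail}, $|\rho|\leq C(1+|x|)^{-n-a}$. Hence, in the sense of distributions,
\begin{equation}\label{param}
g=\big(\chi(\cdot/R)E_a\big)\ast\Lambda^ag+\rho_R\ast g\qquad\text{for }g\in\cL_a,\ R>0 .
\end{equation}
Put $\mu_a=\Gamma(\frac{n+a}2)/\Gamma(\frac{n-a}2)$. The function $W=\big(\frac{2\ve}{\ve^2+|x-x_0|^2}\big)^{\frac{n-a}2}$ solves $\Lambda^aW=\mu_aW^{\frac{n+a}{n-a}}$.

\begin{thmA}[\cite{Li,CLO}]
Let $a<n$ and $0<q\leq\frac{n+a}{n-a}$. If $g\geq0$ is continuous and $g=\mu_aE_a\ast g^q$, then either $g=0$, or $q=\frac{n+a}{n-a}$ and $g=W$ for some $x_0$ and $\ve$.
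\end{thmA}

We also use the factorization of $\Delta^m$ through the hyperbolic Laplacian $\Delta_{\mathbb H}=t^2\Delta-(n-1)t\pa_t$, see \cite[Section 2]{Case2}:
\begin{equation}\label{fact}
t^{2m}\Delta^m=\prod_{l=0}^{m-1}(\cD-\lambda_l),\qquad \cD=t^2L_{2m-1},\quad\lambda_k=k(k+1-2m).
\end{equation}
Here $t^\sigma\cD t^{-\sigma}=\Delta_{\mathbb H}+\sigma(n-\sigma)$. In particular, solutions of $L_av=0$ are polyharmonic.

Call a function $w$ on $\HS$ \emph{moderate} if $\int_{B_R^+}t^A|w|=O(R^{A'})$ for some $A,A'\geq0$.

\begin{lem}\label{lemP}
Let $N\geq0$ be an integer and $g\in C^\infty\cap\cL_{a+2N}$. Then $V=((-\oD)^NK_a)\ast g$ is smooth and moderate, and
\[
L_aV=0,\qquad [V]_0=(-\oD)^Ng,\qquad [V]_a=d_a\Lambda^{a+2N}g .
\]
\end{lem}
\begin{proof}
We have $L_aK_a=0$ and $t^{2N}|\oD^NK_a|\leq CK_{a+2N}$. For $t\leq R$,
\[
\int_{D_R}K_{a+2N}(x-y,t)\,\ud x\leq C(1+|y|/R)^{-n-a-2N}.
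\]
So $V$ is a moderate solution. The remaining assertions are local, and a cutoff reduces them to two cases. If $g$ vanishes near the boundary point considered, then $t^{-a}V$ is smooth there and we use \eqref{tail}. If $g\in C_c^\infty$, we use the classical formula
\[
\widehat{K_a}(\zeta,t)=\frac{2^{1-a/2}}{\Gamma(a/2)}s^{a/2}\mathrm K_{a/2}(s),\qquad s=t|\zeta|,
\]
where $\mathrm K$ is the Macdonald function. For odd $a$ the right side is $e^{-s}$ times a polynomial. Its Taylor coefficients of orders $0$ and $a$ are $1$ and $d_a$.
\end{proof}

\begin{lem}\label{lemL}
Let $v$ be smooth with $L_av=0$.
\begin{enumerate}[(i)]
\item Suppose $v$ is moderate. If $[v]_0=0$, then $v$ is a polynomial odd in $t$. If $[v]_a=0$, then $v$ is a polynomial even in $t$.
\item If $v\geq0$, then $g=[v]_0\in\cL_a$ and $v=K_a\ast g+ct^a$ for a constant $c\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Comparing powers of $t$, with $[v]_{-1}=0$, gives
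\begin{equation}\label{rec}
k(k-a)[v]_k=-\oD[v]_{k-2},\qquad k\geq1 .
\end{equation}
(i) By \eqref{rec}, all the even, respectively odd, coefficients vanish. So the odd, respectively even, extension of $v$ is smooth and polyharmonic on $\R^{n+1}$. With $r=1/(A+2)$, H\"older's inequality shows that $\int_{|X|<R}|v|^r$ grows polynomially. The interior estimate $\sup_{|X|<R}|v|^r\leq C\fint_{|X|<2R}|v|^r$ holds for every $r>0$. Hence $v$ grows polynomially and is a polynomial.

(ii) For a cutoff $0\leq\eta\leq1$, the function $K_a\ast(\eta g)$ tends to zero at infinity. The maximum principle gives $v\geq K_a\ast(\eta g)$. Thus $g\in\cL_a$ and $z=t^{-a}(v-K_a\ast g)\geq0$. By \eqref{rec}, $z$ is locally bounded up to $t=0$. It solves $\Delta z+\frac{a+1}t\pa_tz=0$, so $z(x,|y|)$ is harmonic on $\R^n\times(\R^{a+2}\setminus\{0\})$. The singular set is removable, and $z$ is constant by Liouville's theorem.
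\end{proof}

\section{Polyharmonic Poisson representation}\label{Sect3}

\subsection{Boundary operators}

Let $n\geq2m$ and let $u$ be smooth with $\Delta^mu=0$. We have $0=\lambda_0>\dots>\lambda_{m-1}$ and $\lambda_k=\lambda_{2m-1-k}$. By \eqref{fact},
\[
u=\sum_{l=0}^{m-1}u_l,\qquad u_l=\prod_{\substack{0\leq k\leq m-1\\k\neq l}}\frac{\cD-\lambda_k}{\lambda_l-\lambda_k}\,u,\qquad \cD u_l=\lambda_lu_l .
\]
Since $[\cD w]_k=\lambda_k[w]_k+\oD[w]_{k-2}$, we have $[u_l]_k=0$ for $k<l$. So $v_l=t^{-l}u_l$ is smooth. It solves $L_av_l=0$ with $a=2m-1-2l$, and we define
\begin{equation}\label{defB}
\fB_lu=[v_l]_0,\qquad \fB_{2m-1-l}u=[v_l]_a .
\end{equation}
Each $\fB_ku$ is a linear combination of the functions $\oD^{\alpha}[u]_{k-2\alpha}$. Also $\fB_0u=[u]_0$, and $\fB_kt^{k'}=\delta_{kk'}$ for $0\leq k'\leq2m-1$.

For $m=2$ we find $u_1=-th$, where $h=\frac t2\Delta u-\pa_tu$ is harmonic, and
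\begin{equation}\label{m2}
\sB^3_1u=-\fB_1u=[h]_0,\qquad \sB^3_2u=2\fB_2u=-2[h]_1,\qquad \sB^3_3u=6\fB_3u=6[u_0]_3 .
\end{equation}

\begin{lem}\label{lemT}
For $0\leq k\leq 2m-1$, $\varphi\in C_c^\infty(D_1)$ and $R>0$,
\[
\Big|\int\varphi_R\,\fB_ku\Big|\leq C_\varphi R^{-k}\fint_{B_{2R}^+}|u|,\qquad \int_{B_R^+}|u_l|\leq C\int_{B_{2R}^+}|u| .
\]
\end{lem}
\begin{proof}
By scaling let $R=1$. Apply Green's formula to $u$ and $\varphi(x)t^{2m-1-k}\eta(t)$, where $\eta\in C_c^\infty([0,1))$ equals $1$ near $0$. The boundary terms are a nonzero multiple of $\int\varphi[u]_k$ and multiples of $\int[u]_{k-2\alpha}\oD^\alpha\varphi$ with $\alpha\geq1$. Induction on $k$ gives the first bound for $[u]_k$, hence for $\fB_ku$. The second follows from Fubini's theorem and the interior estimates $t^k|\nabla^ku(X)|\leq C\fint_{|Y-X|<t/2}|u|$.
\end{proof}

Put $J=2|X+\e|^{-2}$ and $Y_l=t^lJ^{\sigma+l}$, so that $Y_0=U_{0,1}$. Differentiating, we get
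\[
\cD Y_l=\lambda_lY_l+2(\sigma+l)(m-1-l)Y_{l+1}.
\]
Thus $\cD$ is bidiagonal on the span of $Y_0,\dots,Y_{m-1}$, with positive entries next to the diagonal. As the $\lambda_l$ decrease, its eigenvectors are
\[
Z_l=Y_l+\sum_{l<k\leq m-1}e_{lk}Y_k\qquad\text{with }e_{lk}>0 .
\]
The vector $Y_0$ is cyclic, so $Y_0=\sum\tau_lZ_l$ with every $\tau_l\neq0$ and $\tau_0=1$.

Let $a=2m-1-2l$, so that $\sigma+l=\frac{n-a}2$. The function $t^{-l}Z_l$ is positive and bounded. By Lemma \ref{lemL}(ii) it equals $K_a\ast J(\cdot,0)^{\frac{n-a}2}$. Lemma \ref{lemP}, the equation for $W$ and scaling now give
\begin{equation}\label{bubble}
\fB_kU_{x_0,\ve}=\tau_kU_{x_0,\ve}^{p_k^\ast}\quad(0\leq k\leq2m-1),\qquad\text{where }\ \tau_{2m-1-l}=d_a\mu_a\tau_l .
\end{equation}

\subsection{Nonnegative polyharmonic functions}

The next result involves neither boundary conditions nor assumptions at infinity. That nonnegativity restricts growth was already exploited in \cite[Theorem 3.2]{SX}.

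\begin{thm}\label{rep}
Let $n\geq2m$ and let $u\geq0$ be smooth with $\Delta^mu=0$. Put $f=u(\cdot,0)$.
\begin{enumerate}[(i)]
\item We have $\fint_{B_R^+}u=O(R^{2m-1})$, and every $v_l$ is moderate.
\item We have $f\in\cL_{2m-1}$, and for some constant $c\geq0$,
\[
u_0=K_{2m-1}\ast f+ct^{2m-1},\qquad \fB_{2m-1}u=d_{2m-1}\Lambda^{2m-1}f+c .
\]
\item Let $0\leq l\leq m-1$ and $a=2m-1-2l$, and let $N>l/2$ be an integer. If $\fB_lu$ does not change sign, then $\fB_lu\in\cL_{a+2N}$ and
\[
(-\oD)^N\fB_{2m-1-l}u=d_a\Lambda^{a+2N}\fB_lu .
\]
\end{enumerate}
\end{thm}
\begin{proof}
The inversion $\xi=\Psi(X)=-\e+J(X)(X+\e)$ maps $\HS$ onto $\B^{n+1}$. It satisfies $\Psi(\e)=0$, $1-|\xi|^2=2tJ$ and $\ud\xi=J^{n+1}\ud X$. Write $u=J^\sigma U\circ\Psi$. Then $U\geq0$, and $\Delta^mU=0$ by Kelvin invariance. The spherical mean of $U$ is therefore a polynomial in $|\xi|^2$:
\[
\bar U=\sum_{l=0}^{m-1}\alpha_l\Big(\frac{1-|\xi|^2}2\Big)^l,\qquad\alpha_0\geq0 .
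\]

(i) Since $\bar U$ is bounded, the integral of $U$ over $\{1-|\xi|^2\leq4/R\}$ is $O(1/R)$. This set contains the image of $\{R\leq|X+\e|\leq2R\}$. So the integral of $u$ over the latter set is $O(R^{2(n+1)-2\sigma-1})=O(R^{n+2m})$. Sum over dyadic radii and apply Lemma \ref{lemT}.

(ii) The map $u\mapsto J^\sigma\bar U\circ\Psi$ amounts to averaging $t^\sigma u$ over the hyperbolic rotations about $\e$. It thus commutes with $\cD$ and preserves the value at $\e$. It sends $u$ to $\sum\alpha_lY_l$, and hence $u_0$ to $\alpha_0Z_0$. So $u_0(\e)\geq0$. Horizontal translations and dilations commute with $\cD$, so $u_0\geq0$ everywhere. Now apply Lemmas \ref{lemL}(ii) and \ref{lemP}.

(iii) By (i) and Lemma \ref{lemT}, $\fint_{D_R}|\fB_lu|=O(R^{a+l})$, so $\fB_lu\in\cL_{a+2N}$. The function
\[
w=(-\oD)^Nv_l-((-\oD)^NK_a)\ast\fB_lu
\]
is moderate by interior estimates and Lemma \ref{lemP}. It satisfies $L_aw=0$ and $[w]_0=0$, so it is a polynomial. The difference of the two sides in (iii) is the polynomial $[w]_a$. By Lemma \ref{lemT} and \eqref{mean}, $\int[w]_a\varphi_R=O(R^{l-2N})+o(1)\to0$. Hence $[w]_a=0$.
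\end{proof}

\section{The boundary equation}\label{Sect4}

For solutions of $\Lambda^ag=g^q$ in suitable classes, integral representations were obtained by Cao-Dai-Qin \cite{CDQ} and Yang \cite{Yang}. Here we know the equation only modulo polynomials, and $g$ need not lie in $\cL_a$ a priori.

\begin{prop}\label{key}
Let $a<n$ and $q>0$. Let $g\geq0$ and $F=\mu_ag^q$ be smooth on $\R^n$, with $\inf_x\int_{D_1(x)}F=0$. Assume one of the following:
\begin{enumerate}[(A)]
\item $q\geq1$, and for some integer $N\geq1$, $g\in\cL_{a+2N}$ and $\Lambda^{a+2N}g=(-\oD)^NF$;
\item $q<1$, $a=3$, $g\in\cL_3$ and $\Lambda^3g+\kappa=F$ for a constant $\kappa\geq0$;
\item $q<1$, $a=1$, $n\geq4$, $g\in\cL_3$ and $\Lambda^3g=-\oD F$.
\end{enumerate}
Then $g\in\cL_a$, $\Lambda^ag=F$ and $g=E_a\ast F$.
\end{prop}
\begin{proof}
Put $\Phi(x,R)=\fint_{D_R(x)}F$ and choose $x_\nu$ with $\Phi(x_\nu,1)\to0$. Since $F\geq0$, for each $\beta$
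\begin{equation}\label{centre}
\limsup_{R\to\infty}R^{-\beta}\Phi(x,R)\quad\text{is independent of }x .
\end{equation}
Fix a radial $0\leq\phi^0\in C_c^\infty(D_1)$ equal to $1$ on $D_{1/2}$, and set $\phi^{\alpha+1}(x)=\int_{|x|}^\infty r\phi^\alpha(r)\,\ud r$. Then $0\leq\phi^\alpha\in C_c^\infty(D_1)$ and $\oD\phi^{\alpha+1}=-\operatorname{div}(x\phi^\alpha)$. With $s=R^2/2$ this says $\pa_s\phi^\alpha_R=\oD(\phi_R^{\alpha+1})$. Therefore $G_\nu(R)=\int F(x_\nu+y)\phi^0_R(y)\,\ud y$ satisfies
\begin{equation}\label{G}
C^{-1}\Phi(x_\nu,R/2)\leq G_\nu(R)\leq C\Phi(x_\nu,R),\qquad \pa_s^\alpha G_\nu=\int F(x_\nu+\cdot)\,\oD^\alpha(\phi_R^\alpha).
\end{equation}

\step{Step 1} In case (A), $\Phi(0,R)\to0$ as $R\to\infty$.

\medskip
In this step $o(1)$ refers to $\nu\to\infty$ and is uniform in $R\geq1$. Let $b=a+2N$, and fix a nonzero $0\leq\varphi\in C_c^\infty(D_{1/4})$. By \eqref{tail},
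\begin{equation}\label{sign}
d_b\Lambda^b\varphi\geq C^{-1}(1+|x|)^{-n-b}-C\mathbf 1_{D_{1/2}} .
\end{equation}
Testing the equation with $\varphi(\cdot-x_\nu)$ and using Jensen's inequality, we get
\[
\|g(x_\nu+\cdot)\|_{\cL_b}\leq C\int_{D_1(x_\nu)}(g+F)=o(1).
\]
By \eqref{G}, the equation and \eqref{tail},
\begin{equation}\label{GN}
\pa_s^\alpha G_\nu\big|_{R=1}=o(1)\quad(\alpha<N),\qquad |\pa_s^NG_\nu|\leq C\int\frac{g(x_\nu+y)}{(R+|y|)^{n+b}}\,\ud y .
\end{equation}
Call $\beta$ \emph{admissible} if $\Phi(x_\nu,R)\leq o(1)R^\beta$. The last integral is $o(1)$, so Taylor's formula shows that $2N+\frac12$ is admissible. We claim that if $\beta\in\{\frac12,\frac32,\dots,2N+\frac12\}$ is admissible, then so is $\beta-1$.

Indeed, Jensen's inequality gives $\fint_{D_R(x_\nu)}g\leq o(1)R^\beta$. Since $\beta<b$, dyadic summation in \eqref{GN} yields
\[
|\pa_s^NG_\nu|\leq o(1)R^{\beta-b}\leq o(1)s^{\gamma-N},\qquad\gamma=\frac{\beta-1}2\notin\mathbb Z .
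\]
Integrate $N$ times, from $\infty$ while the bound is integrable there and from $s=\frac12$ afterwards. This produces $\tilde G_\nu$ with $\pa_s^N\tilde G_\nu=\pa_s^NG_\nu$ and $|\pa_s^\alpha\tilde G_\nu|\leq o(1)s^{\gamma-\alpha}$ for $0\leq\alpha\leq N$. By the first part of \eqref{GN},
\[
G_\nu=\tilde G_\nu+\sum_{\alpha<N}c_{\nu,\alpha}s^\alpha,\qquad c_{\nu,\alpha}=o(1).
\]
Let $\alpha>\gamma$, and suppose that the coefficients of higher degree vanish for all large $\nu$. By \eqref{G}, $c_{\nu,\alpha}=\lim_{s\to\infty}s^{-\alpha}G_\nu$ is comparable to $\limsup_{R\to\infty}R^{-2\alpha}\Phi(x_\nu,R)$, with constants independent of $\nu$. By \eqref{centre}, this upper limit does not depend on $\nu$. As $c_{\nu,\alpha}\to0$, it is zero, and so $c_{\nu,\alpha}=0$. Descending induction removes all $\alpha>\gamma$. Thus $G_\nu\leq o(1)R^{\beta-1}$, which proves the claim.

It follows that $-\frac12$ is admissible, and \eqref{centre} completes the step.

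\step{Step 2} Local estimates in cases (B) and (C).

\medskip
Set $\kappa=0$ in case (C). Let $r=\frac{2n}{2n-1}$, and define $\theta\in(0,1)$ by $1=\frac\theta q+\frac{1-\theta}r$. Testing with $\varphi$ and using \eqref{sign} with $b=3$, where $d_3>0$, we get
\[
\kappa+\|g\|_{\cL_3}\leq C\big(\|g\|_{L^1(D_{1/2})}+\|F\|_{L^1(D_1)}\big).
\]
Formula \eqref{param} for $\Lambda^3$ gives $g\leq|\mathcal E|\ast F+|\rho|\ast g$. Here $\mathcal E=\chi E_3$ in case (B) and $\mathcal E=\oD(\chi E_3)$ in case (C). Both kernels lie in $L^r$, so
\[
\|g\|_{L^r(D_{1/2})}\leq C\big(\|F\|_{L^1(D_1)}+\|g\|_{\cL_3}\big).
\]
On $D_{1/2}$ we have $\|g\|_{L^1}\leq\|g\|_{L^q}^\theta\|g\|_{L^r}^{1-\theta}$. Young's inequality now gives
\[
\kappa+\|g\|_{\cL_3}+\|g\|_{L^r(D_{1/2})}\leq C\big(\|g\|_{L^q(D_1)}+\|F\|_{L^1(D_1)}\big).
\]
Only the linear equation was used, so this applies to $g(x+R\,\cdot)$, $R^aF(x+R\,\cdot)$ and $R^3\kappa$. Writing $\Phi=\Phi(x,R)$, we conclude that
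\begin{align}
\kappa R^3+R^3\int\frac{g(x+y)}{(R+|y|)^{n+3}}\,\ud y&\leq C(\Phi^{1/q}+R^a\Phi),\label{loc1}\\
\fint_{D_{R/2}(x)}g&\leq C\Phi^{\theta/q}(\Phi^{1/q}+R^a\Phi)^{1-\theta}.\label{loc2}
\end{align}

\step{Step 3} In cases (B) and (C), $\Phi(0,R)\to0$ as $R\to\infty$.

\medskip
In case (B), \eqref{loc1} with $x=x_\nu$ and $R=1$ gives $\kappa=0$, and \eqref{mean} applies.

In case (C) we may assume $g\not\equiv0$. Then $G=G_\nu$ is positive by \eqref{loc1}. Put $\omega(R)=G(R)^{1/q-1}/R$. By \eqref{G},
\begin{equation}\label{Gp}
G'(R)=-R\int g(x_\nu+\cdot)\,\Lambda^3(\phi^1_R).
\end{equation}
Suppose $\omega(R)\leq1$. Then \eqref{Gp}, \eqref{tail} and \eqref{loc1} at radius $R/2$ give $|G'|\leq CG(R)/R$ on $[R,4R]$. So $\Phi(x_\nu,2R)\leq CG(4R)\leq CG(R)$. Now \eqref{loc2} at radius $2R$ gives $\fint_{D_R(x_\nu)}g\leq C\omega^\theta RG$. By \eqref{tail}, $\Lambda^3(\phi_R^1)\geq0$ outside $D_R$, so that region contributes a nonpositive term to \eqref{Gp}. Therefore, whenever $\omega\leq1$,
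\[
\frac{RG'}G\leq C\omega^\theta,\qquad \frac{R\omega'}\omega\leq C\omega^\theta-1,
\]
with $C$ independent of $\nu$. For large $\nu$ the value $\omega(1)$ is small, and continuity gives $\omega(R)\leq\omega(1)R^{-1/2}$ for all $R\geq1$. Integrating the first inequality, we obtain $G_\nu(R)\leq CG_\nu(1)$ for $R\geq1$. Let $\nu\to\infty$ and use \eqref{centre}.

\step{Step 4} The integral equation.

\medskip
In case (A), Jensen's inequality gives $\fint_{D_R}g\to0$. In cases (B) and (C), \eqref{loc2} gives
\begin{equation}\label{boot}
\fint_{D_{R/2}}g\leq CR^{(1-\theta)a}\Phi(0,R)\qquad\text{for large }R .
\end{equation}
So $g\in\cL_a$ in every case. The tempered distribution $F-\Lambda^ag$ is annihilated by a power of $\oD$, so it is a polynomial. It vanishes by \eqref{mean} and $\Phi(0,R)\to0$.

In cases (B) and (C), suppose that $\fint_{D_R}g=O(R^\beta)$ with $0\leq\beta<a$. Then $F=\Lambda^ag$ and \eqref{tail} give $\Phi(0,R)=O(R^{\beta-a})$, so \eqref{boot} improves $\beta$ to $\beta-\theta a$. Starting from $\beta=(1-\theta)a$, we reach $\fint_{D_R}g\to0$ in finitely many steps.

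Thus $\rho_R\ast g\to0$ pointwise in all cases. Letting $R\to\infty$ in \eqref{param}, we get $g=E_a\ast F$ by monotone convergence.
\end{proof}

\section{Classification theorems}\label{Sect5}

\subsection{Proof of Theorem \ref{thm1}}

Note that $\T^3_3=2\mu_3$ and $\T^3_2=2\mu_1\T^3_1$. Let $u\geq0$ solve \eqref{main} and satisfy \eqref{H}, and put $f=u(\cdot,0)$. By Theorem \ref{rep},
\[
u=K_3\ast f+c_3t^3-th,\qquad c_3\geq0,
\]
where $h$ is harmonic and moderate.

\step{Step 1} The boundary values.

\medskip
If $j=3$, let $g=f$. Then \eqref{m2} gives $\Lambda^3g+3c_3=\mu_3g^q$. So Proposition \ref{key} applies, in case (A) with $N=1$ or in case (B). In particular $c_3=0$.

If $j=2$, let $g=f^{p_1}$. Then $\fB_1u=-\T^3_1g$ and $\fB_2u=\T^3_1\mu_1g^q$. Theorem \ref{rep}(iii) with $l=N=1$ puts us in case (A) or (C).

In both cases $g=\mu_aE_a\ast g^q$. By Theorem A, either $f=0$, or $q=q^\ast$ and $f$ is the function in \eqref{hf}. Let $M=K_3\ast f-th_f$, with $h_f=0$ if $f=0$.

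\step{Step 2} The interior values.

\medskip
For $i=1$, $h_f$ is smooth, bounded and harmonic. For $i=2$, we have $f^{p_2}=O(|y|^{-\delta})$ for some $\delta>0$, and the kernel in \eqref{hf} is $O(|X-(x_0,0)|\,|y-x_0|^{-n})$ when $|y-x_0|\geq2|X-(x_0,0)|$. So $h_f$ is harmonic and $|h_f|\leq C(1+|X|)$. It is smooth by a cutoff argument as in Lemma \ref{lemP}, and $-2\pa_th_f=\T^3_2K_1\ast f^{p_2}$. Along each ray from $0$ into $\HS$,
\[
|\nabla h_f(X)|\leq C\int(|X|+|y|)^{-n}f(y)^{p_2}\,\ud y\to0,
\]
so $M=o(|X|^2)$ on that ray.

By \eqref{m2} and Lemma \ref{lemP}, $M+ct^{k_0}$ solves \eqref{main} for every $c\in\R$. It satisfies \eqref{H}, since $f\to0$ at infinity. To see that $u$ has this form, we apply Lemma \ref{lemL}(i) to $H=h-h_f$.

If $(i,j)=(1,2)$, then $[H]_0=[H]_1=0$. So $H=0$ and $u=M+c_3t^3$.

If $(i,j)=(1,3)$, then $H$ is a harmonic polynomial odd in $t$, and $tH\leq M\leq\sup f$. Its leading homogeneous part $H'$ satisfies $tH'\leq0$. A spherical harmonic of degree other than one is orthogonal to $t$, so $H=-ct$.

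If $(i,j)=(2,3)$, then $H$ is a harmonic polynomial even in $t$, and $H\leq M/t=o(|X|)$ along rays. A leading part of positive degree would be nonpositive with mean zero on $\S^n$. So $H$ is constant.

\step{Step 3} The sign of $M+ct^{k_0}$ when $f\neq0$.

\medskip
Let $i=2$, so that $k_0=1$. For each ball $D$ centered at $x_0$,
\[
\int_D|X-(y,0)|^{1-n}\,\ud y\leq\int_D|x_0-y|^{1-n}\,\ud y .
\]
The function $f^{p_2}\mathbf 1_{D_R(x_0)}$ is a positive superposition of indicators of such balls. Letting $R\to\infty$, we get $h_f\leq0$ and $M>0$.

Let $i=1$. The values of $f$ on any unit ball are uniformly comparable, and $f$ is bounded. Hence, for $p>0$, $b\in\{1,3\}$ and $0<t\leq1$,
\begin{equation}\label{comp}
C^{-1}f(x)^p\leq K_b\ast f^p(x,t)\leq C\big(f(x)^p+t^b\big).
\end{equation}
Take $|x|$ large and $t=f(x)^{1/k_0}$. Then
\[
M+ct^{k_0}\leq(C+|c|)f-C^{-1}f^{p_1+1/k_0},
\]
which is eventually negative if $p_1<1-1/k_0$.

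Suppose instead that $p_1\geq1-1/k_0$. For $t\leq1$ we have $K_1\ast f^{p_1}\leq C(f^{p_1}+t^{k_0-1})$. If $k_0=2$, this is \eqref{comp}. If $k_0=3$, it holds because $K_1\ast f^{p_1}=U_{x_0,\ve}^{p_1^\ast}$ decreases in $t$. By Young's inequality,
\[
M\geq C^{-1}f-Ctf^{1-1/k_0}-Ct^{k_0}\geq-C't^{k_0}\qquad\text{for }t\leq1 .
\]
For $t\geq1$ we have $M\geq-Ct$. So $\sup(-t^{-k_0}M)$ is finite.

Finally, for critical exponents $U_{x_0,\ve}$ is a solution by \eqref{bubble}. By Step 2 it differs from $M_{x_0,\ve}$ by a multiple of $t^{k_0}$. Clearly $U_{x_0,\ve}+ct^{k_0}\geq0$ exactly when $c\geq0$.\hfill$\Box$

\medskip
\noindent\textbf{Proof of Remark \ref{rem1}.} Parts (a) and (b) are immediate. In (c), Lemma \ref{lemT} with $k=j$ gives $\fint_{D_R}u^{p_j}\to0$ along a sequence $R\to\infty$. Since $D_R$ contains at least $C^{-1}R^n$ disjoint unit balls, \eqref{H} follows.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm2}}

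\begin{lem}\label{lemE}
Let $a<n$ and $q>0$. The equation
\begin{equation}\label{shift}
\Lambda^ag=\mu_a(g^q-1),\qquad \tfrac12\leq g\leq2,
\end{equation}
has nonconstant smooth solutions periodic in each variable. If $n\geq5$ and $r=\frac{2(n+1)}{n-1}$, it has distinct smooth solutions with $g-1\in L^r$, indexed by a ball in an infinite-dimensional normed space.
\end{lem}
\begin{proof}
Solutions of \eqref{shift} are smooth, by iterating \eqref{param}.

Consider functions that are $2\pi$-periodic and even in each variable, and symmetric under permutations of the variables. On this class,
\[
(\lambda,z)\mapsto\lambda\Lambda^az-\mu_a\big((1+z)^q-1\big)
\]
is smooth from a neighborhood of $\R\times\{0\}$ in $\R\times H^{n+a}$ to $H^n$, and vanishes for $z=0$. At $(\mu_aq,0)$ its derivative in $z$ is $\mu_aq(\Lambda^a-1)$. The kernel is spanned by $z_0=\sum_k\cos x_k$ and the range is $z_0^\perp$. The mixed derivative sends $z_0$ to $\Lambda^az_0=z_0$, which is not in the range. The Crandall-Rabinowitz theorem \cite{CR} gives zeros with $z=\delta z_0+o(\delta)$ and $\lambda\to\mu_aq$ as $\delta\to0$. Take $g(x)=1+z(\lambda^{1/a}x)$.

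For the second assertion we use the fixed point method of Guti\'errez \cite{Gu}; see also Mandel \cite{Ma}. Let $\omega=(\mu_aq)^{1/a}$. By \cite{KRS,Gu}, $-\oD-\omega^2$ has a bounded right inverse $\mathcal R_0:L^{r'}\to L^r$, namely the real part of the outgoing resolvent. Choose a real radial $\eta\in C_c^\infty(\R^n\setminus\{0\})$ equal to $1$ near $|\zeta|=\omega$. The symbols
\[
m_1=\frac{1-\eta}{|\zeta|^a-\omega^a},\qquad m_2=\eta\,\frac{|\zeta|^2-\omega^2}{|\zeta|^a-\omega^a}
\]
are Fourier transforms of $L^1$ functions. Indeed $m_2\in C_c^\infty$. For $m_1$, use a dyadic decomposition and the symbol bounds $m_1-m_1(0)=O(|\zeta|^a)$ at $0$ and $m_1=O(|\zeta|^{-a})$ at infinity. So $\mathcal R=m_1(D)+m_2(D)\mathcal R_0$ is a right inverse of $\Lambda^a-\omega^a$, bounded from $L^{r'}\cap L^\infty$ to $\mathcal Z=L^r\cap L^\infty$.

Put $\mathcal N(z)=\mu_a((1+z)^q-1-qz)$. Since $n\geq5$, we have $2r'\geq r$. Hence, for small $z,\tilde z\in\mathcal Z$,
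\[
\|\mathcal R\mathcal N(z)-\mathcal R\mathcal N(\tilde z)\|_{\mathcal Z}\leq C(\|z\|_{\mathcal Z}+\|\tilde z\|_{\mathcal Z})\|z-\tilde z\|_{\mathcal Z}.
\]
Consider the real functions $w$ whose Fourier transforms are smooth densities on $|\zeta|=\omega$. They are $O(|x|^{-(n-1)/2})$, so they form an infinite-dimensional subspace of $\mathcal Z$, and they solve $\Lambda^aw=\omega^aw$. For small $w$, the contraction principle solves $z=w+\mathcal R\mathcal N(z)$. Then $g=1+z$ solves \eqref{shift} and determines $w$.
\end{proof}

(1) Take $g$ from Lemma \ref{lemE}, with $(a,q)$ as in the introduction, and define
\[
u=\begin{cases}
K_3\ast g^{1/p_1}-\T^3_1tK_1\ast g+\frac12\T^3_2t^2+ct^3&\text{if }(i,j)=(1,2),\\
K_3\ast g-\T^3_1tK_1\ast g^{p_1}+ct^2+\frac16\T^3_3t^3&\text{if }(i,j)=(1,3),\\
K_3\ast g-th+ct+\frac12\T^3_2\gamma t^2+\frac16\T^3_3t^3&\text{if }(i,j)=(2,3).
\end{cases}
\]
In the last line, $\gamma>0$ and $h$ is a bounded smooth harmonic function with $-2[h]_1=\T^3_2(g^{p_2}-\gamma)$. For periodic $g$, let $\gamma$ be the mean of $g^{p_2}$ and find $h$ by Fourier series. Otherwise let $\gamma=1$ and let $h$ be the Neumann potential, which is bounded because $g^{p_2}-1\in L^r\cap L^\infty$ and $r<n$.

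By \eqref{m2} and \eqref{shift}, $u$ solves \eqref{main}. Its first term is bounded below by a positive constant and its second is $O(t)$. So $u>0$ for large $c$.

(2) Let $a=2m-1$ and $q=p$, and take a periodic $g$. As $m$ is even, $d_a>0$. Put
\[
u=\gamma\,(K_a\ast g+d_a\mu_at^a)>0,\qquad\gamma^{p-1}=a!\,d_a\mu_a .
\]
Then $L_au=0$, so $\Delta^mu=0$. By \eqref{rec}, $[u]_k=0$ for odd $k<a$. Thus on the boundary $\pa_t\Delta^ku=0$ for $k\leq m-2$, and
\[
\pa_t\Delta^{m-1}u=a![u]_a=a!\,\gamma d_a(\Lambda^ag+\mu_a)=(\gamma g)^p .
\]
So $u$ solves \eqref{SX}.\hfill$\Box$

\begin{rem}\label{rem2}
In Theorem \ref{thm1}, \eqref{H} cannot be weakened to $\inf u(\cdot,0)=0$. Take $(i,j)=(1,3)$, $p_1=p_3=1$ and $g=1+\cos(\mu_3^{1/3}x_1)$ in the formula above. Then $u$ is a solution and $u\geq(1-\T^3_1t)g+(c-C)t^2$, which is nonnegative for large $c$.
\end{rem}

\subsection{Proof of Theorem \ref{thm3}}

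Let $l=2m-1-j$, $a=2m-1-2l$ and $g=u(\cdot,0)^{p_l^\ast}$. Then $q=p_j^\ast/p_l^\ast=\frac{n+a}{n-a}>1$. By \eqref{mainm} and \eqref{bubble},
\[
\fB_lu=\tau_lg,\qquad \fB_ju=d_a\tau_l\,\mu_ag^q .
\]
Assume \eqref{H}. Theorem \ref{rep}(iii) puts us in case (A) of Proposition \ref{key}. By Theorem A, $u(\cdot,0)=\vartheta U_{x_0,\ve}(\cdot,0)$ with $\vartheta\in\{0,1\}$. So $P=u-\vartheta U_{x_0,\ve}$ satisfies $\fB_kP=0$ for $k\in I\cup\{0\}$. For each component of $P$, one of the two data in \eqref{defB} therefore vanishes. By Lemma \ref{lemL}(i) and Theorem \ref{rep}(i), $P$ is a polynomial of degree at most $2m-1$. The converse is clear, as $P(\cdot,0)=0$.

Next let $m$ be odd and $2m-1\in I$. Then $l=0$ and $d_a<0$, and Theorem \ref{rep}(ii) gives
\[
\Lambda^ag=\mu_ag^q+c/|d_a|\geq\mu_ag^q .
\]
By \eqref{mean}, $\fint_{D_R}g^q\to0$, so \eqref{H} holds.

In the remaining cases choose $k_0\in\{1,\dots,2m-1\}\setminus I$, with $k_0=2m-1$ if possible. The polynomial
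\[
u=1+\sum_{k\in I}\tau_kt^k+ct^{k_0}
\]
solves \eqref{mainm} and violates \eqref{H}. Either $k_0=2m-1$, or $m$ is even and the leading coefficient is $\tau_{2m-1}=d_{2m-1}\mu_{2m-1}>0$. In both cases $u>0$ for large $c$.\hfill$\Box$

\section{Application to the unit ball}\label{Sect6}

\noindent\textbf{Proof of Corollary \ref{cor}.} With $J$ and $\Psi$ as in Section \ref{Sect3}, put $u=J^{\frac{n-3}2}U\circ\Psi$. By the conformal covariance of the operators $\sB^3_k$ \cite{Case1}, $u$ solves \eqref{main} with critical exponents. Since $J=\frac12|\xi+\e|^2$, the hypothesis says that $u(x,0)\to0$. Theorem \ref{thm1} gives $u=\vartheta U_{x_0,\ve}+ct^{k_0}$. The stated formula follows with $\xi_0=\Psi(x_0,\ve)$, because $t=(1-|\xi|^2)|\xi+\e|^{-2}$.

For the solutions in Theorem \ref{thm2}(1), $|\xi+\e|^{n-3}U$ lies between two positive constants on $\S^n\setminus\{-\e\}$. They satisfy the $O$-bound and are not of the stated form.\hfill$\Box$

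\section{Perspectives}\label{Sect7}

Proposition \ref{key} places no upper bound on $q$. So \eqref{H} also reduces the supercritical problem to the integral equation, whose solutions we do not classify.

When $j=3$ and \eqref{H} fails, Theorem \ref{rep} and \eqref{mean} show that the boundary values solve $\Lambda^3f=\mu_3f^{p_3}-\kappa$ with $\kappa>0$. We have not shown that the solutions of this equation form an infinite-dimensional family when $n=4$. Nor do we know whether an example as in Remark \ref{rem2} exists for the critical exponents.

\end{document}
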